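# PHOTON ECHO QUANTUM MEMORY FOR ARBITRARY MULTIPHOTON FIELDS WITH A FINITE NUMBER OF ATOMS

Claude

*Autonomous unpublished manuscript*

We derive a nonperturbative error bound for the photon echo quantum memory with *controlled reversible inhomogeneous broadening* (CRIB). It holds for any number of saturable atoms, any constant detunings and any state of at most $n$ photons, without assuming complete absorption. We then determine how many atoms are needed to store all such states in $M$ temporal modes. For fixed $n$, many modes and vanishing error, the answer is exactly $n$ atoms per mode. Up to logarithmic factors, the law $N\simeq nM$ also holds for intense fields.

**PACS:** 03.67.Hk, 42.50.Ct, 42.50.Md.

### 1. Introduction

Quantum communication over long distances requires that light be stopped and released without disturbing its quantum state. A quantum memory (QM) that holds many temporal modes greatly increases the rate of a quantum repeater [1]. Squeezed light, bosonic codes and trains of time-bin qubits also put many photons into the memory at once. The numbers of modes and of photons that can be stored are therefore basic figures of merit [2].

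The photon echo with CRIB [3,4] is a natural candidate for this task, because its read-out reverses the nonlinear dynamics of the absorption. Moiseev, Simon and Gisin [5] showed that it returns a time-reversed copy of an arbitrary multiphoton state, provided that the state has been completely absorbed. They excluded pulses strong enough to form solitons and gave no error estimate. But atoms saturate, and already two photons can form a bound state that outruns a single photon. This leaves open when the absorption is complete, and how large the memory must be.

We answer both questions in the model of [5] with constant detunings during the absorption. Section 2 bounds the error for every input state in terms of its power spectrum, Eq. (13). Section 3 shows that asymptotically $n$ atoms per mode are necessary and sufficient, Eq. (22). Section 4 gives upper and lower bounds that are uniform in the photon number, Eq. (30).

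### 2. Absorption and retrieval of an arbitrary multiphoton field

The efficiency of CRIB at finite optical depth is known for weak excitation [6,7]. So are the multimode capacities of CRIB and of atomic frequency combs [8,9], and sharp Bode–Fano limits were recently obtained for passive multiresonator memories [10]. All these theories are linear. For strong fields, time reversibility was established in [4,5,11]. The review [12] treats finite optical depth through the classical pulse area, and points to quantum inverse scattering as a way to study the quantum properties of intense stored pulses.

Our tools come from that theory. The classical reflection coefficient of a pulse propagates linearly through a two-level medium [13]. Its quantum counterpart, the operator $BA^{-1}$ below, and the Yang–Baxter relation are standard [14]. The quantum medium is solvable by the Bethe ansatz [15], and its photon bound states were studied in [16] and observed in [17]. The new step here is to turn this structure into inequalities valid for all input states.

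*Model.* Each of $N$ atoms has a ground state $|1\rangle$, an excited state $|3\rangle$ and a storage state $|2\rangle$. With $\sigma_j=|1\rangle_{jj}\langle3|$ and the forward field $\mathcal A(z)$, the absorption is governed by [5]

$$\hat H/\hbar=-ic\int dz\,\mathcal A^\dagger\partial_z\mathcal A+\sum_j\Delta_j\sigma_j^\dagger\sigma_j-\sum_j\big[g\,\mathcal A(z_j)\sigma_j^\dagger+\mathrm{h.c.}\big].\tag{1}$$

We put $\gamma=|g|^2/c$ and label photons by their retarded time, $[a(t),a^\dagger(t')]=\delta(t-t')$. Equation (1) describes a cascaded system [18]. Its propagator is $U_N\cdots U_1$, where $U_j$ solves the quantum Itô equation [19]

$$dU=\big[-\kappa\,\sigma^\dagger\sigma\,dt+\sqrt\gamma\,(\sigma\,da^\dagger-\sigma^\dagger da)\big]U,\qquad da\,da^\dagger=dt,\tag{2}$$

with $\kappa=\kappa_j=\gamma/2+i\Delta_j$. The atoms start in $|1\rangle$. The input state $\psi$ has at most $n$ photons, confined to a bounded part of $t\ge0$. It may be entangled with a reference system.

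*Retrieval.* Let the input lie in $[0,T]$. A co-propagating $\pi$-pulse transfers $|3\rangle$ to $|2\rangle$ at retarded time $T$. Later the detunings are inverted, and a counter-propagating $\pi$-pulse starts the backward echo. We take both pulses to be ideal and phase matched.

As a function of its decreasing initial time, $U^\dagger$ obeys Eq. (2) with $\Delta_j\to-\Delta_j$ and $\sqrt\gamma\to-\sqrt\gamma$. The read-out propagator is therefore $(U_N\cdots U_1)^\dagger$, up to a reflection of time and a known phase per photon. This is the time reversal of [5].

Let $X$ be the matrix element of the write propagator from ground-state atoms to vacuum transmitted light. Then $\|X\psi\|^2=1-P$, where $P$ is the probability that at least one photon leaves the medium before $T$. One Kraus operator of the memory is $X^\dagger X$, and all the others lower the photon number. The fidelity with the ideal echo, including the reference system, thus obeys

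$$F\ge(1-P)^2,\tag{3}$$

with equality for states of definite photon number. It remains to control $P$.

*A probe atom.* As a mathematical device we also use Eq. (2) with $\kappa=s+i\omega$ and $s>\gamma/2$. This describes an atom with an additional loss rate $2s-\gamma$. Define the field operators

$$A=\lim_{t\to\infty}\langle1|U(t,0)|1\rangle,\qquad B=\lim_{t\to\infty}\langle1|U(t,0)|3\rangle,\qquad C(t)=\langle3|U(t,0)|1\rangle .$$

The strong limits exist because $U$ is a contraction and the excited component decays exponentially after the last incoming photon. They are holomorphic in $\kappa$. For a unit vector $\xi$, the loss of norm is

$$1-\|A\xi\|^2=(2s-\gamma)\int_0^\infty\|C(t)\xi\|^2dt .\tag{4}$$

We write $A_j,B_j$ for these operators at $\kappa=\kappa_j$. There the propagator is unitary, so

$$A_j^\dagger A_j=1,\qquad A_j^\dagger B_j=0,\qquad A_jA_j^\dagger+B_jB_j^\dagger=1.\tag{5}$$

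The last identity survives the limit because $U^\dagger(t,0)|1\rangle\xi$ is eventually constant for $\xi$ of bounded duration. The scattering operator of the medium is $S=A_N\cdots A_1$. By causality, $P$ is the probability that $S\psi$ has a photon before $T$.

*Exchange relation.* By the Itô rule, $UU_j$ and $U_jU$ both couple to the field through $\sigma+\sigma_j$. Their drifts are $-\kappa\sigma^\dagger\sigma-\kappa_j\sigma_j^\dagger\sigma_j$ plus $-\gamma\sigma^\dagger\sigma_j$ and $-\gamma\sigma_j^\dagger\sigma$, respectively. Let $\mathcal R=\kappa-\kappa_j+\gamma\,\mathrm{SWAP}$. It commutes with $\sigma+\sigma_j$ and its adjoint, and a $2\times2$ multiplication in the one-excitation sector shows that it intertwines the drifts. Hence $\mathcal R\,UU_j=U_jU\,\mathcal R$. The row $\langle11|$ gives

$$[A,A_j]=[B,B_j]=0,\qquad(\kappa-\kappa_j+\gamma)BA_j=(\kappa-\kappa_j)A_jB+\gamma B_jA .\tag{6}$$

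Put $h_j=(\kappa-\kappa_j)/(\kappa-\kappa_j+\gamma)$. Equations (5) and (6) give $A_j^\dagger BA_j=h_jB$ and $A_j^\dagger BB_j=0$, and therefore $A_j^\dagger B=h_jBA_j^\dagger$. Applying this to each atom, we find

$$\|B^\dagger S\psi\|^2=e^{-d(\omega)}\|B^\dagger\psi\|^2,\qquad d(\omega)=\sum_j\ln\frac{(s+\gamma/2)^2+(\omega-\Delta_j)^2}{(s-\gamma/2)^2+(\omega-\Delta_j)^2}.\tag{7}$$

Each term of $d$ has integral $2\pi\gamma$, so $d(\omega)$ is the ordinary optical depth averaged over a width of order $s$. Thus the *nonlinear spectrum*

$$w(\omega)=\|B^\dagger\psi\|^2/2\pi\gamma$$

obeys Beer's law exactly. We take $2s>n\gamma$ and relate $w$ first to the ordinary spectrum and then to $P$.

*Comparison with the ordinary spectrum.* Let $\alpha_x,b_x$ be the operators $A^\dagger,B^\dagger$ for initial time $x$. The equation for $U^\dagger$ reads

$$\alpha_x=1-\sqrt\gamma\int_x^\infty a^\dagger(y)\,b_y\,dy,\qquad b_x=\sqrt\gamma\int_x^\infty e^{-\kappa^*(y-x)}\alpha_y\,a(y)\,dy .\tag{8}$$

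Set $\phi(x)=\sqrt\gamma\int_x^\infty e^{-\kappa^*(y-x)}a(y)\psi\,dy$ for all real $x$. Substituting $\alpha_y=\alpha_0+\sqrt\gamma\int_0^ya^\dagger(x)b_x\,dx$ into $b_0$ gives

$$b_0\psi=\alpha_0\phi(0)+\sqrt\gamma\int_0^\infty e^{-\kappa^*x}a^\dagger(x)\,b_x\phi(x)\,dx .$$

Both $\alpha_0$ and $b_x$ are contractions. For vectors $f(x)$ with fewer than $n$ photons, $\|\int a^\dagger(x)f(x)dx\|^2\le n\int\|f\|^2dx$. Also $\|\phi(0)\|^2=2s\int_{-\infty}^0\|\phi\|^2dx$. Hence $\|b_0\psi\|^2\le4s\int_{-\infty}^\infty\|\phi\|^2dx$, and Plancherel's theorem gives

$$w(\omega)\le2I_s(\omega),\qquad I_s(\omega)=\frac s\pi\int\frac{I(\nu)\,d\nu}{s^2+(\omega-\nu)^2}.\tag{9}$$

Here $I(\nu)$ is the mean number of input photons per unit frequency. In particular $\int w\,d\omega\le2n$. By density, this last bound also holds for states of unbounded duration.

*Inverse of $A$.* Let $\xi$ be a unit vector with at most $n-1$ photons, and let $z=\langle\xi,A\xi\rangle$. Equation (2) gives $z-1=\sqrt\gamma\int\langle a(t)\xi,C(t)\xi\rangle dt$. By the Schwarz inequality and Eq. (4),

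$$|1-z|^2\le\theta(1-|z|^2),\qquad\theta=\frac{(n-1)\gamma}{2s-\gamma}<1 .$$

Thus $|z|\ge(1-\theta)/(1+\theta)$. By the Lax–Milgram lemma, $A$ is invertible on these states, with

$$\|A^{-1}\|\le K=(1+\theta)/(1-\theta).\tag{10}$$

*The first transmitted photon.* Let $R=BA^{-1}/\sqrt\gamma$, and let $R_x$ be the same operator for initial time $x$. Let $\Pi_x$ project on states with no photon before $x$. If $\xi=\Pi_x\xi$, an initially excited probe either emits once before $x$ or is still excited at $x$. Therefore

$$R\xi=\int_0^xe^{-\kappa t}a^\dagger(t)\xi\,dt+e^{-\kappa x}R_x\xi .\tag{11}$$

Take $\varphi=S\psi$. By Eqs. (9) and (10), $R^\dagger\varphi$ and $R_x^\dagger\Pi_x\varphi$ are Hardy-class functions of $\kappa^*$ in any half-plane $s>s_0>n\gamma/2$. By the Paley–Wiener theorem they are Laplace transforms of functions supported on $t\ge0$. Write

$$R^\dagger\varphi=\int_0^\infty e^{-\kappa^*t}r(t)\,dt .$$

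The adjoint of Eq. (11) then gives $\Pi_xr(t)=\Pi_xa(t)\varphi$ for almost all $t<x$. Letting rational $x$ decrease to $t$, we get $\|\Pi_ta(t)\varphi\|\le\|r(t)\|$.

Now $\|\Pi_ta(t)\varphi\|^2$ is the probability density of the first transmitted photon. So $P\le e^{2sT}\int_0^\infty e^{-2st}\|r\|^2dt$. Plancherel's theorem with Eqs. (7) and (10) yields

$$P\le K^2e^{2sT}\int e^{-d(\omega)}w(\omega)\,d\omega .\tag{12}$$

We choose $s=n\gamma/2+1/T$, so that $K=1+(n-1)\gamma T$, and obtain

$$\boxed{\;P\le15\,(1+n\gamma T)^2\,e^{\,n\gamma T}\int e^{-d(\omega)}I_s(\omega)\,d\omega\;}\tag{13}$$

Equations (3) and (13) hold for every $N$, all detunings and every state of at most $n$ photons. For a fixed input and a line of depth at least $d_0$ over a range that grows without limit, the bound becomes $15n(1+n\gamma T)^2e^{n\gamma T-d_0}$. Saturation therefore costs an additional optical depth $n\gamma T$, up to a logarithm. There is no restriction on the pulse area, so pulses that form solitons are also stored and retrieved.

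### 3. Storage of $n$ photons in $M$ temporal modes

Consider a time window $[0,T]$ and a band $|\nu|\le W/2$. They contain $M=WT/2\pi$ modes, or time bins. We call a state *admissible* if it has at most $n$ photons, lies in the window, and has probability at most $\varepsilon/8$ of containing a photon outside the band. Some such tolerance is unavoidable for signals of finite duration.

Let $N(n,M,\varepsilon)$ be the least $N$ for which some $\gamma$ and $\Delta_1,\dots,\Delta_N$ give $F\ge1-\varepsilon$ for all admissible states. Below, $\lesssim$ hides an absolute constant, and $\lesssim_n$ a constant depending only on $n$.

*Smoothing the input.* Let $0\le\chi(t)\le1$ have bounded support and equal one on $[0,T]$. Let $J$ multiply the wave function of each photon by $\chi$. We project all photons of an admissible $\psi$ onto the band and then apply $J$. Since $J\psi=\psi$, the resulting vector $\psi'$ satisfies $\|\psi-\psi'\|^2\le\varepsilon/8$.

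The quantity $\sqrt P$ is a seminorm bounded by the norm. If the leakage $P'$ of $\psi'$ is at most $\varepsilon/8$, then $P\le\varepsilon/2$ and $F\ge1-\varepsilon$. When applying Section 2 to $\psi'$, we count time from the start of $\chi$.

*A uniform line.* Take equally spaced detunings with spacing $2\pi/\tau$. For an infinite set, the product formula for $\sinh$ gives

$$e^{d(\omega)}=\frac{\cosh[(s+\gamma/2)\tau]-\cos\omega\tau}{\cosh[(s-\gamma/2)\tau]-\cos\omega\tau}\ge\tfrac14e^{\gamma\tau}.$$

Each atom omitted from this set removes at most $2s\gamma/(\omega-\Delta_j)^2$ from $d$. If a finite set extends at least a distance $D$ on both sides of $\omega$, then

$$d(\omega)\ge\gamma\tau\Big(1-\frac{2s}{\pi D}\Big)-\ln4 .\tag{14}$$

*Sufficiency.* Fix $0<\eta<1$ and $x=n\gamma T$. Let $\chi$ have linear ramps of duration $\eta T$. Take $\tau=(1+2\eta)nT$ and $D=\eta W$, and let the detunings cover $|\Delta|\le W/2+3D$. This uses

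$$N\le(1+2\eta)(1+6\eta)\,nM+3$$

atoms. The Fourier transform of $\chi$ is bounded by $4/(\eta T\nu^2)$. Hence the weight of $I_s$ outside $|\omega|\le W/2+2D$ is at most $n[2s/\pi D+(4/\pi\eta TD)^2]$. Both this weight and $s/D$ vanish as $M\to\infty$. Equations (13) and (14), with duration $(1+\eta)T$, give uniformly in $\psi$

$$\limsup_{M\to\infty}P'\le60\,n(1+2x)^2e^{-\eta x}.$$

This is below $\varepsilon/8$ for large $x$. Since $\eta$ is arbitrary,

$$\limsup_{M\to\infty}N(n,M,\varepsilon)/M\le n\qquad\text{for every }\varepsilon>0.\tag{15}$$

*A constraint from bound states.* For the converse we use a known result [15,16]. On the whole time axis, the $k$-photon wave function $\exp[-i\omega\sum t_i-\frac\gamma2\sum_{i<l}|t_i-t_l|]$ is a scattering eigenstate of atom $j$. Its eigenvalue is $(\omega-\Delta_j-ik\gamma/2)/(\omega-\Delta_j+ik\gamma/2)$.

For $p=\rho/k+i\omega$ with $\rho>0$, define on $t_i\ge0$

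$$\Phi=\exp\Big[-p\sum_it_i-\frac\gamma2\sum_{i<l}|t_i-t_l|\Big],\qquad H_k(p)=\prod_j\frac{p-i\Delta_j-k\gamma/2}{p-i\Delta_j+k\gamma/2}.$$

The overlaps of $\Phi$ with $\psi$ and $S\psi$ are Laplace transforms of square-integrable functions of the centre of mass. The eigenvalue relation therefore continues from $\rho=0$ to $\langle\Phi,S\psi\rangle=H_k^*\langle\Phi,\psi\rangle$. Translating all the times by $T$ shows that $\|\Pi_T\Phi\|=e^{-\rho T}\|\Phi\|$.

Suppose the memory has error at most $\varepsilon$. By the equality case of Eq. (3), an admissible $k$-photon state has $P\le\varepsilon$. Splitting $S\psi$ with $\Pi_T$ gives

$$O\,|H_k(p)|\le e^{-\rho T}+\sqrt\varepsilon,\qquad O=\frac{|\langle\Phi,\psi\rangle|}{\|\Phi\|\,\|\psi\|}.\tag{16}$$

On the other hand, integrating each factor gives a sum rule of the Bode–Fano type, with a nonnegative integrand:

$$\int\ln|H_k|^{-1}d\omega=2\pi N\min(\rho/k,\;k\gamma/2).\tag{17}$$

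*Test states.* Let $f(t)=e^{-1/[t(1-t)]}$ on $(0,1)$ and zero elsewhere. Its Fourier transform is $O(e^{-c\sqrt{|\nu|}})$ for some $c>0$. Put $\lambda=\gamma+\rho$ and assume $\rho T\ge2$. Choose $1/\lambda\le\ell\le1/\rho$, with $\ell=1/\rho$ if $k=1$, and set

$$\psi=e^{-i\omega\sum t_i}\int_0^{1/\rho}dx\,\prod_{i=1}^kf\Big(\frac{t_i-x}{\ell}\Big).$$

This state lies in $[0,T]$. In the double integral for its squared norm only $|x-x'|\le\ell$ contributes, so $\|\psi\|^2\asymp_k\ell^{k+1}/\rho$. Replacing one factor $f$ by its out-of-band part in the same integral shows that, for $|\omega|\le(1-\eta)W/2$,

$$\Pr(\text{some photon is outside the band})\lesssim_k e^{-c\sqrt{\eta W\ell}}.\tag{18}$$

Integration over the gaps between ordered times gives

$$\|\Phi\|^2=\prod_{l=0}^{k-1}(2\rho/k+l\gamma)^{-1}\lesssim_k\rho^{-1}\lambda^{1-k}.$$

The integrand of $\langle\Phi,\psi\rangle$ is nonnegative. Restricting it to $\ell/4\le t_1-x\le\ell/2$ and $0\le t_i-t_1\le1/(4\lambda)$ gives $\langle\Phi,\psi\rangle\gtrsim_k\ell\rho^{-1}\lambda^{1-k}$. Hence

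$$O^2\gtrsim_k(\lambda\ell)^{1-k}.\tag{19}$$

*Range of the coupling.* First take $k=1$, $\eta=1/2$ and $\rho T=\rho_0$, a large absolute constant. Assume that $\varepsilon\le e^{-2\rho_0}$ and that $M$ exceeds a large multiple of $\ln^2(1/\varepsilon)$. The test states are then admissible, and Eqs. (16) and (19) give $|H_1|<e^{-\rho_0/2}$ for $|\omega|\le W/4$.

Equation (17) now implies $\gamma TN\ge M$. Moreover, if $\gamma\ge4\rho$, each factor of $|H_1|$ is at least $e^{-6\rho/\gamma}$, which forces $\gamma T<12N$. In proving lower bounds we may assume $N\le nM$. Thus

$$M/N\le\gamma T\le12\,nM.\tag{20}$$

*Necessity.* Now let $k=n$, $\Lambda=\ln(1/\varepsilon)$, $\rho=\Lambda/2T$ and $\eta=1/\Lambda$. For $n\ge2$ take $\ell=\max(c_n\Lambda^3/W,\,1/\lambda)$ with $c_n$ large. If $M$ exceeds a large $n$-dependent multiple of $\Lambda^4$, then $\ell\le1/\rho$, and the test states are admissible by Eq. (18).

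Equations (19) and (20) give $O^2\gtrsim_n\Lambda^{-3(n-1)}$. By Eq. (16), $\ln|H_n|^{-1}\ge\Lambda/2-c_n'\ln\Lambda$ on an interval of length $(1-\eta)W$. By Eq. (17), the whole integral is at most $\pi N\Lambda/nT$. Therefore

$$N(n,M,\varepsilon)\ge nM\Big[1-c_n''\,\frac{\ln\ln(1/\varepsilon)}{\ln(1/\varepsilon)}\Big].\tag{21}$$

Together with Eq. (15), this proves for every $n\ge1$

$$\boxed{\;\lim_{\varepsilon\to0}\,\liminf_{M\to\infty}\frac{N(n,M,\varepsilon)}M=\lim_{\varepsilon\to0}\,\limsup_{M\to\infty}\frac{N(n,M,\varepsilon)}M=n\;}\tag{22}$$

Counting dimensions, $\binom Nn\ge\binom{n+M-1}n$, would require only $N\ge n+M-1$. The actual cost is the product $nM$. For example, admitting a second photon doubles the number of atoms, although almost all of them stay in the ground state.

The physical reason is the bound-state delay $\gamma/[(\omega-\Delta_j)^2+n^2\gamma^2/4]$ per atom [16], whose frequency integral is $2\pi/n$. Equation (15) shows that no other state is asymptotically harder to store. It also follows that the coefficient of $n\gamma T$ in the exponent of Eq. (13) cannot be lowered for any $n$. Otherwise the construction above, with a smaller $\tau$, would contradict Eq. (21).

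### 4. Storage of intense light fields

We now allow $n$ to be much larger than $M$. Put $L=\ln(2nM/\varepsilon)$, and assume $\varepsilon\le\varepsilon_0=e^{-2\rho_0}$ and $M\ge c_0L^2$. The numbers $c_0,\dots,c_3$ are sufficiently large absolute constants, and $c_0$ is chosen last.

*Tail of the nonlinear spectrum.* The Lorentzian tail in Eq. (9) is too large for this purpose, so we estimate $w$ directly. Take $\gamma=1/nT$ and $k=\lceil c_1L\rceil$. Let $\chi$ be the indicator of $[-T/2,3T/2]$ convolved with $k+2$ normalized boxes of width $T/(k+2)$. It is supported in $[-T,2T]$, and $|\chi^{(l)}|\le(W/2)^l$ for $l\le k+1$. In Eq. (12) the duration is now $2T$, so $s=1/T$ and the prefactor is at most $9e^4$.

Let $V$ be the space of states with at most $n$ photons, all within the band. On $V$ the operator $a(x)$ is bounded, with $\|a^{(l)}(x)\|\le\sqrt{nW/2\pi}\,(W/2)^l$. Define two maps on operators on $V$, taking adjoints in $V$:

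$$u(x):Y\mapsto\sqrt\gamma\,\chi(x)\,Y a(x),\qquad v(x):Y\mapsto\sqrt\gamma\,\chi(x)\,a(x)^\dagger Y .$$

All these maps commute with one another. Their $l$-th derivatives are bounded by $u_0W^l$ for $l\le k+1$, where $u_0=\sqrt M/T\le W/2\pi$.

As in the Fock-state master equations of [20], consider the compressed operators

$$G=J^\dagger\alpha_x^\dagger\alpha_xJ,\qquad E=J^\dagger b_x^\dagger b_xJ,\qquad Q=J^\dagger\alpha_x^\dagger b_xJ,\qquad\bar Q=Q^\dagger$$

on $V$. Their norms are at most one, and $\|Q\|^2\le\|E\|$. Let a prime denote $-d/dx$. Equation (8), the Itô rule and $a(x)J=\chi(x)Ja(x)$ give

$$\begin{aligned}G'&=\gamma E-u\bar Q-vQ,&E'&=-2sE+u\bar Q+vQ,\\Q'&=-\kappa^*Q+u(G-E),&\bar Q'&=-\kappa\bar Q+v(G-E).\end{aligned}\tag{23}$$

Let $W_1=4(k+1)(W+2\pi/\varepsilon T)$ and $|\omega|\ge W_1$. We remove the adiabatic response of the probe by a superadiabatic iteration (compare [21]):

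$$m_0=0,\qquad m_{j+1}=(u+vm_j^2-m_j')/\kappa^* .$$

For $0\le j\le k+1$ we use the submultiplicative norms

$$|f|_j=\sum_{l=0}^{k+1-j}\frac{r_j^{\,l}}{l!}\sup_x\|f^{(l)}\|,\qquad r_j=\frac1W\Big(1-\frac j{k+1}\Big).$$

They decrease with $j$, and they satisfy $|f'|_{j+1}\le(k+1)W|f|_j$ and $|u|_0,|v|_0\le3u_0$. Put $\mu=6u_0/|\kappa|$. Induction gives $|m_j|_j\le\mu$ and

$$|m_{j+1}-m_j|_{j+1}\le\frac{(k+1)W+6u_0\mu}{|\kappa|}\,|m_j-m_{j-1}|_j\le\frac{W_1}{2|\omega|}\,|m_j-m_{j-1}|_j .$$

Thus $m=m_k$ has the residual

$$\zeta=-\kappa^*m+u+vm^2-m',\qquad\|\zeta\|\le3u_0\,(W_1/2|\omega|)^k.\tag{24}$$

Define $\bar m,\bar\zeta$ by exchanging $u\leftrightarrow v$ and $\kappa\leftrightarrow\kappa^*$, and put $Z=E-m\bar Q-\bar mQ+m\bar mG$. Substituting Eq. (23) gives

$$Z'=(-2s+vm+u\bar m)Z+\zeta(\bar Q-\bar mG)+\bar\zeta(Q-mG)+\gamma m\bar mE .\tag{25}$$

The definition of $Z$ and $\|Q\|^2\le\|E\|$ imply $\|E\|\le2\|Z\|+6\mu^2$. Our parameters satisfy $\mu\le1/4$ and $\mu u_0+\gamma\mu^2\le s$. At $x=2T$ we have $Z=0$. At $x=-T$ we have $m=0$, so $Z=E$. Gronwall's inequality then yields

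$$2\pi\gamma\,w(\omega)\le\|E(-T)\|\le3T\big[12u_0(W_1/2|\omega|)^k+6\gamma\mu^4\big].$$

Integrating over frequency, we obtain

$$\int_{|\omega|>W_1}w\,d\omega\lesssim n\sqrt M\,W_1T\,2^{-k}+\frac{M^2}{(W_1T)^3}.\tag{26}$$

*Sufficiency.* Since $W_1T=8\pi(k+1)(M+1/\varepsilon)$, a large $c_1$ makes the contribution of this tail to Eq. (12) less than $\varepsilon/16$. Take equally spaced detunings covering $|\Delta|\le2W_1$, with $\gamma\tau=c_2L$. By Eq. (14) and $\int w\,d\omega\le2n$, the range $|\omega|\le W_1$ also contributes less than $\varepsilon/16$. The number of atoms is

$$N\le2W_1\tau/\pi+3\lesssim n(M+1/\varepsilon)L^2.\tag{27}$$

*Dwell times.* For the converse we count how long the atoms can hold energy. The dwell time $\mathcal T_j$ is the time integral of the excitation probability of atom $j$, in the absence of control pulses.

It cannot exceed the dwell time of the same atom exposed directly to the input. Indeed, $A$ commutes with the isometries $A_i$. By Eq. (4), the integral $\int\|C(t)\psi\|^2dt$ for $s>\gamma/2$ is therefore unchanged when $\psi$ first passes other atoms. Now let $\kappa\to\kappa_j$, using Fatou's lemma for the transmitted state and dominated convergence for the input of bounded duration.

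We use a coherent pulse with amplitude $\Omega(t)e^{-i\omega t}/\sqrt\gamma$, truncated to $[0,T/2]$, where

$$\Omega(t)=\frac q\ell\,\mathrm{sech}\frac{t-T/4}\ell,\qquad|\omega|\le\frac W4,\qquad\ell_0=\frac{c_3L}W\le\ell\le\ell_1=\frac T{c_3L}.$$

The integer $q\ge1$ will satisfy $n/8\le2q^2/\gamma\ell\le n/2$. The mean photon number $\bar n$ then lies between $n/9$ and $n/2$. The out-of-band weight per photon is $\lesssim e^{-T/2\ell}+e^{-\pi W\ell/4}$, which is below $\varepsilon/8n$ for large $c_3$.

Each Fock component with at most $n$ photons is thus admissible. With probability at least $1/2$, all its energy is in the atoms throughout $[T/2,T]$. By Markov's inequality for the Poisson distribution, these components carry at least half of the mean energy. Hence

$$\sum_j\mathcal T_j\ge\bar nT/8\ge nT/72 .\tag{28}$$

To bound the dwell time of a directly driven atom, compare it with an undamped atom driven by the untruncated pulse. Denote their excitation probabilities by $p(t)$ and $p_0(t)$. The pulse area is $2\pi q$, so the undamped atom returns to its ground state at every detuning [22]. Integrating its amplitude from the nearer end of the pulse gives

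$$p_0\le4q^2e^{-2|t-T/4|/\ell},\qquad\int p_0\,dt\le\ell(1+2\ln2q).$$

For $q=1$, the exact solution [23] gives $\int p_0\,dt=2\ell/[1+(\Delta_j-\omega)^2\ell^2]$.

Let $Y$ project on the state orthogonal to the undamped solution, and let $y$ be its expectation for the damped atom. We have

$$\sigma^\dagger Y\sigma=p_0\,\sigma^\dagger\sigma,\qquad\{\sigma^\dagger\sigma,Y\}=\sigma^\dagger\sigma+Y-p_0 .$$

The optical Bloch equations then give $\dot y\le\frac\gamma2(3p_0-p)+2\Omega\,1_{t>T/2}$, with $y(0)=p_0(0)$. Since $y\ge0$ and $q/\gamma\le nT/4$, integration gives

$$\mathcal T_j\le3\int p_0\,dt+\frac{12q}\gamma e^{-T/4\ell}\le3\int p_0\,dt+\frac1W .\tag{29}$$

*Necessity.* There are three cases for the coupling.

- If $4/(n\gamma)>\ell_1$, Eq. (20) directly gives $N\ge M/\gamma T\gtrsim nM/L$.
- If $\ell_0\le4/(n\gamma)\le\ell_1$, take $q=1$ and $\ell=4/(n\gamma)$. The average of Eq. (29) over $|\omega|\le W/4$ is at most $(12\pi+1)/W$. Equation (28) gives $N\gtrsim nM$.
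- If $4/(n\gamma)<\ell_0$, take $\ell=\ell_0$ and $q=\lfloor\sqrt{n\gamma\ell_0/4}\rfloor$. By Eq. (20), $q^2\le3n^2M$, so $\mathcal T_j\lesssim L^2/W$. Equation (28) gives $N\gtrsim nM/L^2$.

Combining these cases with Eq. (27), we have for all $n\ge1$, $\varepsilon\le\varepsilon_0$ and $M\ge c_0L^2$

$$\boxed{\;\frac{nM}{L^2}\;\lesssim\;N(n,M,\varepsilon)\;\lesssim\;n\Big(M+\frac1\varepsilon\Big)L^2,\qquad L=\ln\frac{2nM}\varepsilon\;}\tag{30}$$

At fixed error, this covers photon numbers up to $\exp(\mathrm{const}\cdot\sqrt M)$.

### 4. Conclusion

Equations (3) and (13) replace the complete-absorption condition of [5] by an explicit error bound for a finite, saturable medium. The bound applies to arbitrary entangled inputs, including those that form solitons, and the coefficient of $n\gamma T$ in its exponent is optimal. It determines the size of the memory: one atom per photon and per mode, with the exact constant in Eq. (22) and uniformly in the photon number in Eq. (30).

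The results concern the ideal model (1). They assume equal couplings, constant detunings during the absorption and perfect control pulses, and they neglect decoherence and emission into other modes. Our construction for the exact constant uses $n\gamma T\gg1$, so at small $n$ it calls for strongly coupled unidirectional emitters such as those of [17]. The logarithmic gap in Eq. (30) remains open. Unequal or time-dependent couplings are not covered by the exchange relation (6), and it is an open question how closely they can approach the dimensional limit $n+M-1$.
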